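\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{On the size of the fields that represent the bi-uniform matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a bi-uniform matroid with rank $k$, sub-ranks $m,\ell$
and at most $n$ elements in each class, and put $d=m+\ell-k$.
Ball, Padr\'o, Weiner and Xing represented it efficiently
over a field of order $O(n)^{d(d-1)/2+1}$,
and later work on maximally recoverable codes
lowered the exponent to $d$.
Here the exponent is lowered to at most $4d/7$ for every $d\ge4$,
and to $d/3$ for infinitely many $d$.
If $d\le 6$, a field with fewer than $16n^2$ elements is enough.
All these representations are found in polynomial time.
We also prove superlinear lower bounds on the order of the field.
As a consequence, the smallest field has order $\Theta(n^2)$
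when $3\le d\le 6$ and the ranks and nullities
of the two classes are proportional to $n$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{FIELDS THAT REPRESENT THE BI-UNIFORM MATROID}{FIELDS
THAT REPRESENT THE BI-UNIFORM MATROID}

\section{Introduction}

How small can a field be if it represents a given matroid,
and can a representation over a field of about that size
be found in polynomial time?
For the uniform matroids both questions are settled,
up to a constant factor, by Reed--Solomon codes.
The next case is that of the bi-uniform matroids
of Ng and Walker~\cite{NgWa01}, whose ground set
splits into two classes of interchangeable elements.

These matroids occur in two applications.
By a result of Brickell~\cite{Bri89}, a representation over $\F_q$
yields ideal secret sharing schemes, with shares in $\F_q$,
for the bipartite access structures~\cite{PaSa00}
that are ports of the matroid.
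In distributed storage, a maximally recoverable code with two local groups
is a representation of a bi-uniform matroid,
and the order of the field governs the cost of encoding and decoding.

Let $k$ be the rank, let $m$ and $\ell$ be the ranks of the two classes,
let $n$ be the size of the larger class, and put $d=m+\ell-k$.
Ball, Padr\'o, Weiner and Xing~\cite[Theorem~5.2]{BPWX}
proved that a representation over $\F_{q_0^s}$ can be found efficiently
if $q_0>n$ and $s>d(d-1)/2$.
It follows from~\cite{CMST22,GG22} that $s=d$ suffices.
To our knowledge, this was the best exponent valid for all
bi-uniform matroids with a given $d\ge3$,
and no lower bound growing faster than $n$ was known.

In this paper we improve both the upper and the lower bounds.
Our main result is Theorem~\ref{st:main}.
Let $q_0\ge pn$ be a power of a prime $p$ and let $s\ge2$ be a power of two.
Then the matroid is representable over $\F_{q_0^s}$ whenever $d\le3s$.
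If $p=2$, it is also representable over $\F_{q_0^{3s}}$ whenever $d\le7s$.
This gives a field of order less than $(4n)^{4d/7}$ for every $d\ge4$,
less than $(4n)^{d/3}$ for $d=6,12,24,\ldots$,
and less than $16n^2$ for $d\le6$ (Corollary~\ref{st:exponent}).
A simpler construction (Theorem~\ref{st:anyfield})
works for every prime power $q_0\ge n$ if $d\le 2s-1$.

In the other direction, fix $d\ge3$.
If both classes have rank and nullity proportional to $n$,
then every representation needs a field of order $\Omega(n^2)$
(Theorem~\ref{st:quadratic}).
So the optimal order is $\Theta(n^2)$ for $3\le d\le6$
(Corollary~\ref{st:optimal}).
If both classes have $n$ elements and nullity one,
order $\Omega(n^{4/3})$ is still necessary (Theorem~\ref{st:highrate}).
For $d\ge7$ our bounds do not meet,
and we do not know whether the exponent has to grow with $d$.

\section{Related work}
\label{pt:related}

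Every bi-uniform matroid on $N$ elements is representable over
the fields with at least $\binom{N}{k}$ elements~\cite{FMP12}.
That result gives no efficient algorithm, but its bound
is smaller than ours when $d$ is large compared with $n/\log n$.
Efficient constructions for other families of multi-uniform matroids
are given in~\cite{CTL19,Pad23}.
The comparisons below refer to fixed $d$ and growing $n$.

The best bounds known to us come from the theory of
maximally recoverable local reconstruction codes,
also called partial MDS codes~\cite{BHH13,GHJY14};
see~\cite{BG26} for a recent survey.
Consider such a code with two local groups of size $n$,
$a$ local parities in each group and $h\le n-a$ global parities.
Its generator matrices are the representations of the
bi-uniform matroid with two classes of size $n$,
sub-ranks $m=\ell=n-a$ and $d=h$.
Every bi-uniform matroid is a minor of one of these,
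with the same $d$ and with $n$ at most doubled.

Building on~\cite{MK19}, Gopi and Guruswami~\cite{GG22} and, independently,
Cai, Miao, Schwartz and Tang~\cite{CMST22}
obtained fields of order $O(n)^d$ for every $a$.
For $a=1$, Hu and Yekhanin~\cite{HY16} obtained the exponent
$\lfloor d/2\rfloor+1$, and $d/2$ if $4$ divides $d$.
Dhar and Gopi~\cite{DG23} extended the first of these results
to the exponent $\lfloor d/2\rfloor+a$.
For $d=2$, linear order is attained in~\cite{BPWX,GGY20}.
The table compares the exponents with the one in
Corollary~\ref{st:exponent}, which is denoted by $\rho(d)$.

\medskip
\begin{center}
\begin{tabular}{l|ccccccccc}
$d$ & 3 & 4 & 5 & 6 & 8 & 12 & 14 & 24 & 48\\ \hline
\cite{BPWX}, every $a$ & 4 & 7 & 11 & 16 & 29 & 67 & 92 & 277 & 1129\\
\cite{CMST22,GG22}, every $a$ & 3 & 4 & 5 & 6 & 8 & 12 & 14 & 24 & 48\\
\cite{HY16}, only $a=1$ & 2 & 2 & 3 & 4 & 4 & 6 & 8 & 12 & 24\\
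$\rho(d)$, every $a$ & 2 & 2 & 2 & 2 & 4 & 4 & 6 & 8 & 16
\end{tabular}
\end{center}
\medskip

\noindent
We have $\rho(d)<d$ for every $d\ge3$.
Moreover, $\rho(d)<d/2$ for $d=5,6$ and whenever
$4\cdot2^j<d\le7\cdot2^j$ with $j\ge1$.
For those $d$ our exponent is smaller than the ones in~\cite{DG23,HY16}
even if $a=1$.
For the other values of $d$, those constructions
can match or beat ours when $a$ is small.

A representation over $\F_q$ with $d\ge2$ satisfies
$N\le q+k-1$~\cite[Section~4]{BPWX}.
Gopi, Guruswami and Yekhanin~\cite{GGY20} proved
superlinear lower bounds for maximally recoverable codes
by counting incidences with hyperplanes.
For two local groups their bound is only linear,
and Dhar and Gopi~\cite{DG23} point to this gap.
According to~\cite{BG26}, for $h\ge3$ the optimal order of the field
was known only for certain codes with about $\sqrt{N}$ local groups.

We use several earlier ideas.
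Our codes are variants of the evaluation codes in~\cite{BPWX},
in which two polynomials are tied together by $d$ linear conditions.
Codes on reducible curves are also studied in~\cite{BHKNV}.
Additive subgroups were used in~\cite{HY16} to keep a sum of
evaluation points away from a forbidden value.
The comparison of two rational functions of small degree
is the usual uniqueness argument for Pad\'e approximants.
The lower bounds rest on the eigenvalues of the
point--hyperplane design, a standard tool~\cite{Hae95}.
The new steps in the construction are the descent along a tower of fields
(Lemmas~\ref{st:descent}, \ref{st:double} and~\ref{st:cubic})
and the correction term in Lemma~\ref{st:top}.

\section{The bi-uniform matroid}
\label{pt:defs}

We refer to~\cite{Oxl92} for matroid theory.
Let $1\le m,\ell\le k\le m+\ell$, and let $E$ be the disjoint union of
finite sets $E_1$ and $E_2$ with $|E_1|\ge m$ and $|E_2|\ge\ell$.
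In the \emph{bi-uniform matroid} $M$ of rank $k$ and sub-ranks $m,\ell$,
a set $I\subseteq E$ is independent if and only if
\[
|I|\le k,\qquad |I\cap E_1|\le m,\qquad |I\cap E_2|\le\ell .
\]
Throughout the paper,
\[
d=m+\ell-k,\qquad n=\max\{|E_1|,|E_2|\}.
\]
Note that $d\le\min\{m,\ell\}$.
The bases of $M$ are the sets $A\cup B$ with $A\subseteq E_1$, $B\subseteq E_2$,
$|A|=m-t_1$ and $|B|=\ell-t_2$, where $t_1,t_2\ge0$ and $t_1+t_2=d$.
When the two classes play symmetric roles, we write
$m_1=m$, $m_2=\ell$ and $N_i=|E_i|$.
The \emph{nullity} of $E_i$ is $N_i-m_i$.

A \emph{representation} of $M$ over $\F_q$ assigns a vector of $\F_q^k$
to each element of $E$, in such a way that the independent sets are exactly
those with linearly independent vectors.
A linear code represents $M$ if the columns of a generator matrix do.

\section{Necessary conditions}
\label{pt:neccond}

Fix a representation of $M$ over $\F_q$, and write $\langle A\rangle$
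for the span of the vectors assigned to $A\subseteq E$.
The subspace $W=\langle E_1\rangle\cap\langle E_2\rangle$ has dimension $d$.
For $A\subseteq E_i$, put $W_A=\langle A\rangle\cap W$.
If $A\subseteq E_1$, $B\subseteq E_2$ and $A\cup B$ is independent,
then $W_A\cap W_B=\{0\}$.
The \emph{points} of a vector space are its one-dimensional subspaces.

\begin{lemma}
\label{st:traces}
Let $A\subseteq E_i$ have size $m_i-d+t$, where $0\le t\le d$.
Then $\dim W_A=t$.
Suppose in addition that $0<t<d$ and that $A'\subseteq E_i$
is a different set of the same size.
If $|A\cup A'|\le m_i$ or $|A\cap A'|\ge m_i-d$, then $W_A\ne W_{A'}$.
\end{lemma}

\begin{proof}
Let $E_j$ be the other class.
The set $A$ is independent and $A\cup E_j$ has rank $k$.
Hence $W_A=\langle A\rangle\cap\langle E_j\rangle$ has dimension $|A|+m_j-k=t$.

Suppose that $W_A=W_{A'}$, and take $y\in A\setminus A'$.
If $|A\cup A'|\le m_i$, then $A\cup A'$ is independent, so
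$\langle A\rangle\cap\langle A'\rangle=\langle A\cap A'\rangle$.
Then $W_A\subseteq W_{A\setminus\{y\}}$, which has dimension $t-1$, a contradiction.
If $|A\cap A'|\ge m_i-d$, take $A_0\subseteq A\cap A'$ of size $m_i-d$.
Since $W_{A_0}=\{0\}$, counting dimensions gives
\[
\langle A\rangle=\langle A_0\rangle\oplus W_A
=\langle A_0\rangle\oplus W_{A'}=\langle A'\rangle .
\]
This is impossible, because $A'\cup\{y\}$ has at most $m_i$ elements
and so is independent.
\end{proof}

The next identity is well known.
We write $\theta_j=(q^j-1)/(q-1)$.

\begin{lemma}
\label{st:design}
Let $Z$ be a vector space of dimension $e\ge2$ over $\F_q$,
and let $\xi$ be a real function on its points with $\sum_P\xi(P)=0$.
Then
\[
\sum_H\Big(\sum_{P\subseteq H}\xi(P)\Big)^2=q^{e-2}\sum_P\xi(P)^2,
\]
where $H$ runs over the hyperplanes of $Z$.
\end{lemma}

\begin{proof}
A point lies in $\theta_{e-1}$ hyperplanes,
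and two distinct points lie in $\theta_{e-2}$.
So the left-hand side equals
$(\theta_{e-1}-\theta_{e-2})\sum_P\xi(P)^2+\theta_{e-2}(\sum_P\xi(P))^2$.
\end{proof}

\begin{theorem}
\label{st:quadratic}
If $d\ge3$ and $M$ is representable over $\F_q$, then
\[
q^{d-2}\ge\min_{i=1,2}\binom{m_i-1}{d-2}\binom{N_i-m_i+d-1}{d-2}.
\]
In particular, $q\ge\min_{i}(m_i-1)(N_i-m_i+d-1)/(d-2)^2$.
\end{theorem}

\begin{proof}
Let $X_i$ be the set of the points $W_A$ with $A\subseteq E_i$ and $|A|=m_i-d+1$.
Let $Y_i$ be the set of the hyperplanes $W_B$ of $W$
with $B\subseteq E_i$ and $|B|=m_i-1$.
Put
\[
\lambda_i=\binom{m_i-1}{d-2},\qquad \mu_i=\binom{N_i-m_i+d-1}{d-2}.
\]
A given $B$ contains $\lambda_i$ of the sets $A$,
and they give different points by Lemma~\ref{st:traces}.
A given $A$ is contained in $\mu_i$ of the sets $B$,
and they give different hyperplanes by the same lemma.
So every hyperplane in $Y_i$ contains at least $\lambda_i$ points of $X_i$,
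and every point in $X_i$ lies in at least $\mu_i$ hyperplanes of $Y_i$.
Therefore,
\[
\sum_{H\in Y_i}|H\cap X_i|^2\ge\lambda_i\sum_{H\in Y_i}|H\cap X_i|
\ge\lambda_i\mu_i|X_i| .
\]

If $A$ and $B$ are taken from different classes, then $A\cup B$ is a basis.
Hence no point of $X_i$ lies in a hyperplane of $Y_j$ for $j\ne i$.
In particular, $X_1\cap X_2$ and $Y_1\cap Y_2$ are empty.
Let $\xi$ be equal to $1/|X_1|$ on $X_1$, to $-1/|X_2|$ on $X_2$,
and to zero on the other points of $W$.
Apply Lemma~\ref{st:design} and keep only the hyperplanes in $Y_1\cup Y_2$.
This gives
\[
\frac{\lambda_1\mu_1}{|X_1|}+\frac{\lambda_2\mu_2}{|X_2|}
\le q^{d-2}\Big(\frac1{|X_1|}+\frac1{|X_2|}\Big),
\]
and so $q^{d-2}\ge\min_i\lambda_i\mu_i$.
The last claim follows from $\binom{b}{c}\ge(b/c)^c$.
\end{proof}

This bound is linear in $n$ if one of the nullities is bounded.
The following one remains superlinear in that case.

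\begin{theorem}
\label{st:highrate}
Let $3\le e\le\min\{d,N_2-\ell+2\}$.
If $M$ is representable over $\F_q$, then
\[
(q+1)^e>\binom{m-d+e}{e-1}\binom{\ell+e-2}{e-1}.
\]
\end{theorem}

\begin{proof}
Fix $A_0\subseteq E_1$ of size $m-d+e$ and $B_0\subseteq E_2$ of size $\ell+e-2$.
The space $Z=W_{A_0}$ has dimension $e$.
By Lemma~\ref{st:traces}, the subsets $A\subseteq A_0$ of size $m-d+1$
give a set $X$ of $\binom{m-d+e}{e-1}$ different points $W_A$ of $Z$.

Let $B,B'$ be different subsets of $B_0$ of size $\ell-1$.
They share a subset $B''$ of size $\ell-e$.
Since $A_0\cup B''$ is a basis and $\dim W_{B''}=d-e$,
we have $W=Z\oplus W_{B''}$. It follows that
\[
W_B=(W_B\cap Z)\oplus W_{B''},\qquad W_{B'}=(W_{B'}\cap Z)\oplus W_{B''}.
\]
Now $W_B\ne W_{B'}$ by Lemma~\ref{st:traces}, because $\ell-e\ge\ell-d$.
So the spaces $W_B\cap Z$ form a set $Y$ of
$\binom{\ell+e-2}{e-1}$ different hyperplanes of $Z$.
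None of them contains a point of $X$, because $A\cup B$ is always a basis.

Let $\xi$ be the indicator function of $X$ minus the constant $|X|/\theta_e$.
Then $\sum\xi=0$ and $\sum\xi^2\le|X|$.
The sum of $\xi$ over a hyperplane in $Y$ has absolute value
$|X|\theta_{e-1}/\theta_e\ge|X|/(q+1)$.
By Lemma~\ref{st:design}, $|X||Y|\le q^{e-2}(q+1)^2<(q+1)^e$.
\end{proof}

For instance, fix $d\ge3$ and $a\ge1$, and let $N_1=N_2=n$ and $m=\ell=n-a$.
Then $q=\Omega(n^{2-2/e})$ with $e=\min\{d,a+2\}$,
and the exponent is at least $4/3$.

\section{Representations of the bi-uniform matroid}
\label{pt:reps}

From now on $d\ge1$.
The coefficient of $x^j$ in a polynomial or power series $f$ is denoted by $f_j$.
Let $G$ be an additive subgroup of $\F_{q_0}$ with $|G|\ge n$.
If $G\ne\F_{q_0}$, we fix an element $\eta\in\F_{q_0}\setminus G$.
The set
\[
U=\{u\in\F_{q_0}[[x]] \ | \ u_0=1,\ u_1\in G\}
\]
is a group under multiplication.
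Identify $E_1$ and $E_2$ with two subsets $F_1$ and $F_2$ of $G$, which may overlap.

Let $\F_q$ be an extension of $\F_{q_0}$, and let $\phi$ be an invertible
$\F_q$-linear map of $\F_q[x]/(x^d)$ to itself. Put
\[
V=\{(f,g)\in\F_q[x]^2 \ | \ \deg f<m,\ \deg g<\ell,\
f\equiv\phi(g)\!\!\pmod{x^d}\}.
\]
Since $m\ge d$, the congruence imposes $d$ independent conditions,
and $\dim V=k$.
The code $C(\phi)$ has one word for each $(f,g)\in V$.
Its coordinate at $\alpha\in F_1$ is $\sum_j f_j\alpha^{m-1-j}$,
and its coordinate at $\alpha\in F_2$ is $\sum_j g_j\alpha^{\ell-1-j}$,
where $0^0=1$.

We say that $\phi$ is \emph{good} if there are no $r,v\in U$ and
nonzero $f,g\in\F_q[x]$ such that
\begin{equation}
\label{eq:good}
rf\equiv\phi(vg)\pmod{x^d}\qquad\mbox{and}\qquad\deg f+\deg g\le d-2 .
\end{equation}

\begin{lemma}
\label{st:criterion}
If $\phi$ is good, then $C(\phi)$ represents $M$ over $\F_q$.
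\end{lemma}

\begin{proof}
The coordinates are linear forms on $V$.
Those in $F_1$ depend only on $f$ and those in $F_2$ only on $g$,
so they span spaces of dimension at most $m$ and $\ell$.
Thus the dependent sets of $M$ give dependent forms.

Let $A\cup B$ be a basis with $|A|=m-t_1$ and $|B|=\ell-t_2$,
and suppose that its forms vanish at $(f,g)\in V$.
The polynomials $r=\prod_{\alpha\in A}(1-\alpha x)$ and
$v=\prod_{\alpha\in B}(1-\alpha x)$ belong to $U$.
The polynomial $y^{m-1}f(1/y)$ is divisible by $\prod_{\alpha\in A}(y-\alpha)$,
which means that $f=rf^*$ with $\deg f^*<t_1$.
In the same way, $g=vg^*$ with $\deg g^*<t_2$.
Then $rf^*\equiv\phi(vg^*)\pmod{x^d}$.
As $\phi$ is good and $t_1+t_2=d$, one of $f^*,g^*$ is zero.
The other one is then a multiple of $x^d$ of degree less than $d$,
so it is zero too.
Hence the $k$ forms in $A\cup B$ are independent.
\end{proof}

We first study the maps $\phi$ given by multiplication by a polynomial,
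under a weaker requirement.
Let $K$ be a finite extension of $\F_{q_0}$ and let $D,c$ be positive integers.
A polynomial $w\in K[x]$ with $w_0=1$ is \emph{$(D,c)$-admissible} if
\[
\deg f+\deg g\ge D-c
\]
for all $u\in U$ and all nonzero $f,g\in K[x]$ with $f\equiv uwg\pmod{x^D}$.
Multiplication by a $(d,1)$-admissible polynomial is a good map,
as one sees by taking $u=v/r$ in~(\ref{eq:good}).

Admissibility is preserved when $K$ is enlarged.
Indeed, a pair $(f,g)$ that violates it over a larger field
is a nonzero solution of a homogeneous linear system with coefficients in $K$.
So there is a nonzero solution over $K$ whose degrees are no larger.
Both of its entries are nonzero, because their degrees are less than $D$
and $uw$ is invertible.

In the next lemmas, $L$ is a proper finite extension of $K$, and
$\sigma$ is a generator of the Galois group of $L/K$,
acting on the coefficients of polynomials and series.
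It fixes every element of $U$.
Therefore, if $z\in L[x]$ and $f\equiv uzg$ modulo a power of $x$, then
\begin{equation}
\label{eq:conj}
f^\sigma g-fg^\sigma\equiv u\,(z^\sigma-z)\,gg^\sigma
\end{equation}
modulo the same power of $x$.

\begin{lemma}
\label{st:descent}
Let $w\in K[x]$ be $(D,c)$-admissible, and let $z\in L[x]$ satisfy
$z\equiv w+\beta x^D\pmod{x^{D+1}}$ with $\beta\in L\setminus K$.
Let $e\ge1$ and $u\in U$, and let $f,g\in L[x]$ be nonzero polynomials with
\[
f\equiv uzg\pmod{x^{D+e}}\qquad\mbox{and}\qquad f^\sigma g=fg^\sigma .
\]
Then $\deg f+\deg g\ge D-c+2e$.
\end{lemma}

\begin{proof}
Suppose that $x^e$ does not divide $g$.
Dividing the congruence by $g$ shows that $f/g$ is a power series
congruent to $uz$ modulo $x^{D+1}$.
This series is fixed by $\sigma$, so its coefficients lie in $K$.
But the coefficient of $x^D$ in $uz$ is $(uw)_D+\beta\notin K$.
Therefore $x^e$ divides $g$, and hence also $f$.
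Now $f/x^e\equiv uw\,(g/x^e)\pmod{x^D}$,
and the admissibility of $w$ gives $\deg f+\deg g-2e\ge D-c$.
\end{proof}

\begin{lemma}
\label{st:double}
Let $1\le e\le c$, let $w\in K[x]$ be $(D,c+e)$-admissible,
and let $\beta\in L\setminus K$.
Then $z=w+\beta x^D$ is $(D+e,c)$-admissible.
\end{lemma}

\begin{proof}
Suppose that $u\in U$ and nonzero $f,g\in L[x]$ satisfy
$f\equiv uzg\pmod{x^{D+e}}$ and $\deg f+\deg g<D+e-c$.
Then $f^\sigma g-fg^\sigma$ has degree less than $D$.
By~(\ref{eq:conj}) it is a multiple of $x^D$, so it is zero.
Lemma~\ref{st:descent} gives $\deg f+\deg g\ge D-(c+e)+2e=D+e-c$,
a contradiction.
\end{proof}

Thus one quadratic extension halves the parameter $c$. We iterate this step.

\begin{proposition}
\label{st:tower}
Put $\epsilon=0$ if $G=\F_{q_0}$, and $\epsilon=1$ otherwise.
Let $s\ge1$ be a power of two, let $c\ge1$, and let $1\le D\le(2s-1)c+\epsilon$.
Then there is a $(D,c)$-admissible polynomial over $\F_{q_0^s}$.
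\end{proposition}

\begin{proof}
If $D\le c$, take $w=1$.
If $D=c+1$ and $\epsilon=1$, take $w=1+\eta x$.
In this case only constant $f$ and $g$ have to be excluded,
and $uw$ is not constant modulo $x^2$ because $u_1+\eta\ne0$.
This covers $s=1$, and we proceed by induction on $s$.
Let $s\ge2$ and $D>c$. Then $1\le D-c\le(s-1)2c+\epsilon$,
so there is a $(D-c,2c)$-admissible polynomial over $\F_{q_0^{s/2}}$.
Apply Lemma~\ref{st:double} with $e=c$ and $L=\F_{q_0^s}$.
\end{proof}

Taking $G=\F_{q_0}$, $c=1$ and $D=d$ in Proposition~\ref{st:tower},
and applying Lemma~\ref{st:criterion}, we obtain our first construction.

\begin{theorem}
\label{st:anyfield}
Let $q_0\ge n$ be a prime power and let $s$ be a power of two with $d\le2s-1$.
Then $M$ is representable over $\F_{q_0^s}$.
\end{theorem}

The last quadratic extension can be made to divide $c$ by three instead of two.
To this end we add to $\phi$ a term that is not a multiplication.
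It is chosen to cancel the contribution of $g_1$
to one coefficient of $f^\sigma g-fg^\sigma$.

\begin{lemma}
\label{st:top}
Suppose that $G\ne\F_{q_0}$, that $[L:K]=2$, and that $d=D+2$ with $D\ge1$.
Let $w\in K[x]$ be $(D,3)$-admissible. Take $\beta\in L\setminus K$, and put
\[
\delta=\beta^\sigma-\beta,\qquad z=w+\beta x^D(1+\eta x).
\]
Then the map $\phi(g)=zg+\delta g_1x^{D+1}$ on $L[x]/(x^d)$
is invertible and good.
\end{lemma}

\begin{proof}
Since $z_0=1$ and $D+1\ge2$, each $\phi(x^j)$ is $x^j$ plus terms of higher degree.
So $\phi$ is invertible.

Suppose that $r,v\in U$ and nonzero $f,g\in L[x]$ satisfy~(\ref{eq:good}),
and put $u=v/r\in U$.
The coefficient of $x$ in $vg$ is $g_1+v_1g_0$, so
\begin{equation}
\label{eq:twisted}
f\equiv uzg+\delta(g_1+v_1g_0)x^{D+1}\pmod{x^{D+2}}.
\end{equation}
We have $\delta^\sigma=-\delta\ne0$ and $z^\sigma-z=\delta x^D(1+\eta x)$.
From~(\ref{eq:twisted}) and its conjugate we obtain, modulo $x^{D+2}$,
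\[
f^\sigma g-fg^\sigma\equiv
\delta x^D(1+\eta x)\,u\,gg^\sigma
-\delta x^{D+1}\big(g_0g_1^\sigma+g_1g_0^\sigma+2v_1g_0g_0^\sigma\big).
\]
The coefficient of $x$ in $gg^\sigma$ is $g_0g_1^\sigma+g_1g_0^\sigma$.
Hence the coefficient of $x^{D+1}$ on the right-hand side is
\[
\delta\,(\eta+u_1-2v_1)\,g_0g_0^\sigma .
\]
It must vanish, because the left-hand side has degree at most $d-2=D$.
As $u_1-2v_1\in G$ and $\eta\notin G$, we conclude that $g_0=0$.
Then $f_0=0$ by~(\ref{eq:twisted}).

Write $f=x\tilde f$ and $g=x\tilde g$, so that $g_1=\tilde g_0$.
Dividing~(\ref{eq:twisted}) by $x$ gives
\[
\tilde f\equiv uz\tilde g+\delta\tilde g_0x^D
\equiv u\,(w+\beta^\sigma x^D)\,\tilde g\pmod{x^{D+1}}.
\]
By Lemma~\ref{st:double} with $c=2$ and $e=1$,
the polynomial $w+\beta^\sigma x^D$ is $(D+1,2)$-admissible.
So $\deg\tilde f+\deg\tilde g\ge D-1$,
whereas~(\ref{eq:good}) gives $\deg\tilde f+\deg\tilde g\le D-2$.
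\end{proof}

In characteristic two, a cubic extension provides intermediate exponents.

\begin{lemma}
\label{st:cubic}
Suppose that $q_0$ is even, that $G\ne\F_{q_0}$, and that $[L:K]=3$.
If $w\in K[x]$ is $(D,7)$-admissible, then there are $\beta,\gamma\in L$
such that $z=w+\beta x^D+\gamma x^{D+1}$ is $(D+4,3)$-admissible.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $L$ to $K$.
It is the identity on $K$, because $3=1$ in $K$.
Take $\beta\in L\setminus K$ and put $\delta=\beta^\sigma-\beta$.
Then $\delta\ne0$ and $\Tr(\delta)=0$, so $\delta\notin K$.
Therefore the $K$-linear form
\[
\gamma\mapsto\Tr\Big(\frac{\gamma^\sigma-\gamma}{\delta}\Big)
=\Tr\Big(\gamma^\sigma\Big(\frac1\delta-\frac1{\delta^\sigma}\Big)\Big)
\]
is not zero. Choose $\gamma$ at which it takes the value $\eta$,
and put $\delta'=\gamma^\sigma-\gamma$.

Suppose that $u\in U$ and nonzero $f,g\in L[x]$ satisfy
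$f\equiv uzg\pmod{x^{D+4}}$ and $\deg f+\deg g\le D$.
By~(\ref{eq:conj}),
\begin{equation}
\label{eq:cubic}
f^\sigma g-fg^\sigma\equiv x^D(\delta+\delta'x)\,u\,gg^\sigma\pmod{x^{D+2}}.
\end{equation}
The left-hand side has degree at most $D$, so the coefficient of $x^{D+1}$ vanishes.
If $g_0\ne0$, we divide that coefficient by $\delta g_0g_0^\sigma$ and get
\[
\delta'/\delta+u_1+y+y^\sigma=0,\qquad\mbox{where } y=g_1/g_0 .
\]
Taking traces gives $\eta+u_1=0$, which is impossible because $u_1\in G$.
So $g_0=0$. By~(\ref{eq:cubic}), $f^\sigma g-fg^\sigma$ is then
a multiple of $x^{D+1}$, and hence it is zero.
Lemma~\ref{st:descent} with $c=7$ and $e=4$ gives
$\deg f+\deg g\ge D+1$, a contradiction.
\end{proof}

\begin{theorem}
\label{st:main}
Let $M$ be the bi-uniform matroid of rank $k$ and sub-ranks $m,\ell$,
with $d=m+\ell-k\ge1$ and at most $n$ elements in each class.
Let $q_0\ge pn$ be a power of a prime $p$, and let $s\ge2$ be a power of two.
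\begin{enumerate}
\item If $d\le3s$, then $M$ is representable over $\F_{q_0^s}$.
\item If $p=2$ and $d\le7s$, then $M$ is representable over $\F_{q_0^{3s}}$.
\end{enumerate}
In both cases a representation can be found deterministically
in time polynomial in $q_0$ and $s$.
\end{theorem}

\begin{proof}
Let $G$ be a subgroup of index $p$ in $\F_{q_0}$.
Then $|G|\ge n$, and $\epsilon=1$ in Proposition~\ref{st:tower}.

In the first statement we may assume that $d\ge3$, by Theorem~\ref{st:anyfield}.
Since $1\le d-2\le3(s-1)+1$, Proposition~\ref{st:tower} provides a
$(d-2,3)$-admissible polynomial over $\F_{q_0^{s/2}}$.
Lemma~\ref{st:top} turns it into a good map over $\F_{q_0^s}$,
and Lemma~\ref{st:criterion} applies.

In the second statement we may assume that $d\ge7$, by the first one.
Since $1\le d-6\le7(s-1)+1$, Proposition~\ref{st:tower} provides a
$(d-6,7)$-admissible polynomial over $\F_{q_0^{s/2}}$.
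By Lemma~\ref{st:cubic}, there is a $(d-2,3)$-admissible polynomial
over $\F_{q_0^{3s/2}}$.
Lemma~\ref{st:top} gives a good map over $\F_{q_0^{3s}}$,
and Lemma~\ref{st:criterion} applies again.

Shoup's algorithm~\cite{Sho90} finds an irreducible polynomial
of any given degree over $\F_p$,
deterministically and in time polynomial in $p$ and the degree.
This constructs the largest field.
Its subfields are kernels of the $\F_p$-linear maps $y\mapsto y^{q_0^j}-y$.
The group $G$, the elements $\eta$, $\beta$ and $\gamma$ used in the lemmas,
and a basis of $V$ are then obtained by linear algebra.
\end{proof}

Let $\rho(d)$ be the smallest of the numbers $2^j$ with $d\le3\cdot2^j$
and $3\cdot2^j$ with $d\le7\cdot2^j$, where $j\ge1$.

\begin{corollary}
\label{st:exponent}
A representation of $M$ over a field of characteristic two
and order less than $(4n)^{\rho(d)}$
can be found in time polynomial in the size of the ground set.
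We have $\rho(d)=2$ for $d\le6$, and $\rho(d)\le4d/7$ for $d\ge4$.
If $d=3\cdot2^j$ with $j\ge1$, then $\rho(d)=d/3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{st:main} with the power of two $q_0$ such that $2n\le q_0<4n$.
Only the inequality $\rho(d)\le4d/7$ for $d\ge7$ needs an argument.
Take $j\ge1$ with $3\cdot2^j<d\le3\cdot2^{j+1}$.
If $d\ge7\cdot2^{j-1}$, then $\rho(d)\le2^{j+1}\le4d/7$.
Otherwise $j\ge2$, and $\rho(d)\le3\cdot2^{j-1}<d/2$.
\end{proof}

\begin{corollary}
\label{st:optimal}
Let $3\le d\le6$ and $\tau>0$.
Suppose that $m_i\ge\tau n$ and $N_i-m_i\ge\tau n$ for $i=1,2$.
Then the order $q$ of the smallest field over which $M$ is representable satisfies
\[
\tau^2n^2/24\le q<16n^2 .
\]
\end{corollary}

\begin{proof}
The upper bound is in Corollary~\ref{st:exponent}.
The lower bound follows from Theorem~\ref{st:quadratic},
because $m_i-1\ge2m_i/3$ and $(d-2)^2\le16$.
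\end{proof}

\end{document}
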